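\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the Dullin--Matveev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the Dullin--Matveev system on $S^2$ is
natural, has an integral cubic in the momenta, and has no additional integral of
lower degree. Only calculus is used.
\end{abstract}

{MSC2020: 37J35, 70H06, 53D25}

\section{Introduction}

A natural Hamiltonian on a surface is a positive definite quadratic form in the
momenta plus a function of position. Dullin and Matveev \cite{DM} found a family of
such Hamiltonians on the sphere whose second integral has degree three and cannot be
replaced by one of smaller degree. Their proof has three separate ingredients:

\begin{enumerate}
\item the expansion of a Poisson bracket, whose main cancellation is left to the reader;
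\item an estimate for a quartic polynomial, together with a check at the poles;
\item a bound for the number of quadratic integrals of a geodesic flow, quoted from
the global theory of such integrals on closed surfaces (see \cite{Kio}).
\end{enumerate}

We replace the first two by writing the kinetic energy as a sum of three squares,
and the third by the fact that a cubic polynomial cannot be positive on the whole
real line.

\subsection{The result}

We write the points of the unit sphere as
$(x,y,z)=(-\sin\theta\cos\phi,-\sin\theta\sin\phi,\cos\theta)$
and abbreviate the momenta by $p=p_\theta$, $m=p_\phi$. For real $A,c$ and $s>1$ put
\[
W=z+s,\qquad P=3z^2+4sz+1,\qquad Q=3z^2+2sz-1,\qquad G=\frac{P}{4W^2}.
\]
Away from the poles the system is given by $H=K+V$ and $F$, where
\begin{align*}
K&=\frac12\,p^2+\frac12\,C m^2,\qquad C=\frac1{\sin^2\theta}+G,\qquad
V=A\frac{\sin\theta}{\sqrt W}\cos\phi+\frac cW,\\
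F&=2Hm-m^3+A\frac{Q\cos\phi}{\sqrt W\sin\theta}\,m+2A\sqrt W\,p\sin\phi .
\end{align*}
The following two statements are those of \cite{DM}.

\vspace{2ex}
\noindent{\bf Proposition:}
{\it $K$, $H$ and $F$ extend to real-analytic functions on $T^*S^2$, polynomial in
the momenta of degrees $2$, $2$ and $3$.}

\vspace{2ex}
\noindent{\bf Theorem:}
{\it The extended functions have the following properties.
\begin{enumerate}
\item $\{F,H\}=0$, and $dH$, $dF$ are linearly independent on an open dense set.
\item $K$ is positive definite.
\item For $A\neq0$, every smooth integral of $H$ that is polynomial of degree at most
two in the momenta (equivalently, in the velocities) equals $\alpha H+\beta$ with
constant $\alpha,\beta$.
\end{enumerate}}

\subsection{Why the proof is simpler}

The system is now known to belong to larger families, see Tsiganov \cite{Ts},
Valent \cite{Val}, and the earlier work of Yehia \cite{Ye}. In \cite{Ts,Val} the
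vanishing of the bracket is reduced to differential equations for the coefficients,
which are then solved or checked. The functions $X,Y$ used below occur, up to a
factor, in Tsiganov's matrix $T(\lambda)$. Our formula for $F$ has the shape of his
ansatz, and our sum of squares is implicit in his formula for $\det T(\lambda)$ at
$\lambda=0$. We take this sum of squares as the starting point. It gives
regularity and positivity at once, and it leaves only two short time derivatives
to compute for $\{F,H\}=0$.

The main gain is in statement 3. For this statement \cite{Val} refers to Selivanova
\cite{Se1}. The closest direct treatment we know of the underlying fact, that a
sphere of revolution of nonconstant curvature has only the obvious quadratic
integrals, is Selivanova's \cite[Proposition 3.1]{Se2}; she attributes the fact to
Kolokoltsov. Her proof passes to a conformal coordinate, shows that a holomorphic
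coefficient of the integral is a quartic polynomial, and examines the solutions of
three families of second order differential equations.

The Lemma in Section~\ref{cubic} needs none of these steps. We use the coordinate
$u=\int C\,d\theta$, in which the mixed coefficient of a quadratic integral is an
affine function on the whole real line. A single compatibility condition then
finishes the argument. Conditions of this kind go back to Darboux and Koenigs (see
\cite{Val2} for a modern account), but their classification is not used.

We keep from \cite{DM} the angular momentum variables, two identities for $P$ and
$Q$, and the last step of Section~\ref{cubic}, which involves the potential. The
device of squaring a linear integral is used in \cite{Se2}. No result of the cited
papers is assumed.

\section{Proof of the proposition}

A prime denotes $d/d\theta$. Put
\[
w=\frac{\sin\theta}{2W},\qquad k=\cot\theta+w,\qquad
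\rho=\frac{\sin\theta}{\sqrt W}=2w\sqrt W .
\]
The identities $P=4zW+\sin^2\theta$ and $Q=2zW-\sin^2\theta$ say that
\begin{equation}\label{GQ}
G=2w\cot\theta+w^2,\qquad C=1+k^2,\qquad
\frac{Q}{\sqrt W\sin\theta}=2k\sqrt W-2\rho .
\end{equation}
Define
\[
X=p\sin\phi+km\cos\phi,\qquad Y=km\sin\phi-p\cos\phi,\qquad
N=X^2+Y^2+\frac{2c}{W}.
\]
Since $X^2+Y^2=p^2+k^2m^2$, the formulae (\ref{GQ}) give
\begin{equation}\label{main}
\begin{aligned}
2K&=X^2+Y^2+m^2,\\
2H&=N+m^2+2A\rho\cos\phi,\\
F&=mN+2A\sqrt W\,X .
\end{aligned}
\end{equation}
The components of the angular momentum,
\[
L_x=p\sin\phi+m\cot\theta\cos\phi,\qquad
L_y=m\cot\theta\sin\phi-p\cos\phi,\qquad L_z=m,
\]
generate the rotations of the sphere. They are therefore analytic on all of
$T^*S^2$ and linear in the momenta. We have
\begin{equation}\label{global}
X=L_x-\frac{x}{2W}L_z,\qquad Y=L_y-\frac{y}{2W}L_z,\qquad
\rho\cos\phi=-\frac{x}{\sqrt W},
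\end{equation}
and $W\ge s-1>0$ on $S^2$. So (\ref{main}) is the required extension.

\section{Proof of the Theorem}

\subsection{Liouville integrable}

By continuity we may work away from the poles. From $W'=-\sin\theta=-2wW$ we get
$\rho'=k\rho$ and $w'=w\cot\theta+2w^2$. Hence, by (\ref{GQ}),
\begin{equation}\label{key}
k'+C=w'+G=3kw .
\end{equation}
Hamilton's equations are
\[
\dot\theta=p,\quad \dot\phi=Cm,\quad \dot m=A\rho\sin\phi,\quad
\dot p=-kk'm^2-Ak\rho\cos\phi-\frac{2cw}{W}.
\]
As $H$ is conserved and $C=1+k^2$, the second line of (\ref{main}) gives
\begin{equation}\label{Ndot}
\dot N=-2m\dot m-2A\rho\,(kp\cos\phi-Cm\sin\phi)=2Ak\rho\,Y .
\end{equation}
In the derivative of $X$ the two terms containing $A$ cancel, and (\ref{key}) gives
\begin{align*}
\dot X&=\dot p\sin\phi+(k'pm+k\dot m)\cos\phi-CmY\\
&=-(k'+C)\,mY-\frac{2cw}{W}\sin\phi
=-w\Big(3kmY+\frac{2c}{W}\sin\phi\Big).
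\end{align*}
Since $pX+kmY=(X^2+Y^2)\sin\phi$, it follows that
\begin{equation}\label{Xdot}
\frac{d}{dt}\big(2\sqrt W X\big)=2\sqrt W\,(\dot X-wpX)=-\rho\,(2kmY+N\sin\phi).
\end{equation}
By (\ref{Ndot}) and (\ref{Xdot}),
\[
\dot F=A\rho N\sin\phi+2Ak\rho\,mY-A\rho\,(2kmY+N\sin\phi)=0 .
\]

Over any point other than a pole, the Jacobian $H_pF_m-H_mF_p$ is a polynomial in
$p,m$. At $m=0$ it equals $p^3$ plus a multiple of $p$, so it is not the zero
polynomial. Thus $dH\wedge dF\ne0$ on an open dense set.

\subsection{Natural}

By (\ref{main}) we have $K\ge0$, with equality only if $X=Y=L_z=0$. By
(\ref{global}) this means $L_x=L_y=L_z=0$. The infinitesimal rotations span every
tangent plane of $S^2$, so the covector is zero.

\subsection{Cubic}\label{cubic}

\noindent{\bf Lemma:}
{\it Let $I_2=ap^2+bpm+fm^2$, where $a,b,f$ are smooth functions on the sphere
without its poles. If $\{I_2,K\}=0$, then $I_2=\alpha K+\gamma m^2$ with constant
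$\alpha,\gamma$.}

\vspace{2ex}
\noindent{\it Proof.}
Replace $\theta$ by a coordinate $u$ with $du=C\,d\theta$, keeping $p=p_\theta$.
Since $C>0$ and $C-1/\sin^2\theta$ is bounded, $u$ runs over the whole real line.
Subscripts denote partial derivatives. We have
\[
C^{-1}\{I_2,K\}=\Big(p\,\partial_u+m\,\partial_\phi-\tfrac12C_u\,m^2\partial_p\Big)I_2 ,
\]
and the coefficients of $p^3$, $p^2m$, $pm^2$, $m^3$ give
\begin{equation}\label{killing}
a_u=0,\qquad b_u=-a_\phi,\qquad f_u=aC_u-b_\phi,\qquad f_\phi=\tfrac12\,bC_u .
\end{equation}
By the first two equations $b$ is affine in $u$, and hence so is $b_{\phi\phi}$. The
condition $f_{u\phi}=f_{\phi u}$ reads
\[
bC_{uu}+3b_uC_u=-2b_{\phi\phi}.
\]
Differentiating twice in $u$ we get $bC_{uuuu}+5b_uC_{uuu}=0$, and so
\begin{equation}\label{five}
\big(b^5C_{uuu}\big)_u=0 .
\end{equation}

Suppose that $b\not\equiv0$ on some meridian, and restrict to this meridian. If $b$
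has a zero, it has only one, and (\ref{five}) gives $C_{uuu}\equiv0$. If $b$ has no
zero, it is constant, and so is $C_{uuu}$. In both cases $C$ is a polynomial in $u$
of degree at most three. Being positive on $\R$, it has degree zero or two, and is
therefore invariant under a reflection $u\mapsto u_0-u$. This reflection changes the
sign of $d\theta=du/C$ and maps $0<\theta<\pi$ onto itself, so it is
$\theta\mapsto\pi-\theta$. Thus $G(z)=G(-z)$ on $(-1,1)$, which is false because
$G(\pm1)=1/(1\pm s)$.

Hence $b\equiv0$, and (\ref{killing}) shows that $a$ and $f-aC$ are constant.
\hfill$\Box$

\vspace{2ex}
Now let $A\ne0$, and let $I_2+I_1+I_0$ be an integral of $H$, with $I_j$ homogeneous
of degree $j$ in the momenta. The bracket $\{I_2+I_0,H\}$ is odd in the momenta and
$\{I_1,H\}$ is even. So $I_2+I_0$ and $I_1$ are both integrals.

The cubic part of $\{I_2+I_0,H\}=0$ is $\{I_2,K\}=0$. By the Lemma,
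$I_2+I_0=\alpha H+\gamma m^2+U$ for a function $U(\theta,\phi)$, and
\[
0=\frac{d}{dt}(\gamma m^2+U)=U_\theta\,p+(2\gamma A\rho\sin\phi+CU_\phi)\,m .
\]
Thus $U$ does not depend on $\theta$, and $U_\phi=-2\gamma A(\rho/C)\sin\phi$. But
$\rho/C$ is positive and tends to zero as $\theta\to0$, so it is not constant.
Therefore $\gamma=0$ and $U$ is a constant $\beta$. We have shown that every even
integral of degree at most two has the form $\alpha H+\beta$.

This applies also to the integral $I_1^2$, which must therefore be a constant
multiple of $K$. A definite quadratic form in two variables is not the square of a
linear form, so $I_1=0$. The proof of the Theorem is complete.

\section{What else the argument gives}

\begin{enumerate}
\item Statement 3 holds for integrals defined only over a connected open subset of
$S^2$. It is enough to check this on a small rectangle in the coordinates
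$u,\phi$. There $b$ is still affine in $u$. Since $C$ is analytic in $u\in\R$,
equation (\ref{five}) extends from an interval to the whole line. Likewise $\rho/C$
is analytic, so it is constant on no interval. The rest of the proof is unchanged.

\item The proof of the Lemma shows that $b\not\equiv0$ forces $C_{uuu}\equiv0$ for
any smooth metric of revolution $d\theta^2+d\phi^2/C$ on the sphere. The curvature of
such a metric is $\kappa=\frac12CC_{uu}-\frac14C_u^2$, so that
$\kappa_u=\frac12CC_{uuu}$. Hence the curvature is constant in this case, and we
recover the fact from \cite{Se2} mentioned in the Introduction.
\end{enumerate}

The geodesic flows that \cite{DM} derives from $H$ by the Maupertuis principle are
not part of the Theorem, and we have not treated their integrals of low degree. For
$A\ne0$ their metrics depend on $\phi$, so the Lemma does not apply to them.

\end{document}
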